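\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{result}{Result}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\PRG}{\ensuremath{\mathsf{PRG}}}
\DeclareMathOperator{\Tr}{Tr}

\title{Fooling positive spectrahedra:\\ Short proofs, a counterexample and a barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
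\maketitle

\begin{abstract}
The main theorem of Arunachalam and Yao (2021) states that regular width-$M$ positive spectrahedra, with $k\times k$ matrices and $n$ variables, are $\delta$-fooled by a pseudorandom generator of seed length $\mathrm{poly}(\log n,\log k,M,1/\delta)$. We give a half-page proof that such a generator exists. It has seed length $O(\log(nk/\delta))$ and fools all spectrahedra.

This generator is not explicit, and we do not prove the explicit form of their theorem at full strength. We show instead that the anti-concentration theorem and the invariance principle in their proof are false, and that the explicit form would imply superpolynomial formula lower bounds for exponential time.

We also give a short proof of a corrected explicit theorem. The Meka--Zuckerman generator works if the constraint is given a slack of $\delta\id$. It works with no slack, and without positivity, once the lower bound in the definition of regularity is repaired.
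\end{abstract}

\section{Introduction}

A map $G:\{0,1\}^r\to\{-1,1\}^n$ is a \emph{pseudorandom generator} (\PRG) that \emph{$\delta$-fools} a set $S$ if its output on a uniform seed and a uniform string land in $S$ with probabilities that differ by at most $\delta$. Explicit generators with polylogarithmic seed length $r$ are known for halfspaces~\cite{MZ} and for polytopes~\cite{HKM,OST}. The next class to consider is that of \emph{spectrahedra}
\[
S=\{x\in\R^n: A(x)\preceq B\},\qquad A(x)=\sum_{i=1}^n x_iA^i,
\]
where $A^1,\dots,A^n,B$ are real symmetric $k\times k$ matrices. We call $k$ the \emph{size} of $S$. An intersection of spectrahedra is a spectrahedron with block diagonal matrices, and the sizes add.

Call $S$ \emph{$(\tau,M)$-bounded} if $\|A^i\|\le\tau$ for all $i$ and $\sum_i(A^i)^2\preceq M\id$. It is \emph{$(\tau,M)$-regular and positive} if, in addition, $\sum_i(A^i)^2\succeq\id$ and the $A^i$ are all positive semidefinite or all negative semidefinite. The main theorem of Arunachalam and Yao~\cite[Section~6.3]{AY} is the following statement.
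\begin{quote}
$(\star)$ If $\tau\le\delta^{10/3}/(M(M+\gamma^2)\log^5k)$, then some \PRG{} with seed length $(\log n)\cdot\mathrm{poly}(\log k,M,1/\delta,\gamma)$ $\delta$-fools every intersection of two $(\tau,M)$-regular positive spectrahedra of size $k$ with $\|B\|\le\gamma$.
\end{quote}
There are two readings. With the definition in \cite[Section~1.2]{AY}, which is the one above, $(\star)$ is an existence statement. Their abstract and Section~2.6 further ask for a uniform polynomial-time algorithm. We call this the \emph{explicit form} of $(\star)$.

\subsection{Prior work and where it breaks}

\subsubsection{Prior work}
Meka and Zuckerman~\cite{MZ} hash the variables into buckets, fill each bucket with bits of limited independence, and analyze the result one bucket at a time by Lindeberg's method. Harsha, Klivans and Meka~\cite{HKM} carried this out for regular polytopes, using Bentkus's mollifier and Nazarov's anti-concentration bound~\cite{Naz}.

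The argument of \cite{AY}, the only one for $(\star)$ that we know, has the same plan. It applies Bentkus's mollifier to the eigenvalues and expands the third derivative into seven sums, whose estimation takes a long section and an appendix. A Littlewood--Offord theorem for the top eigenvalue is then used to remove the mollifier.

Two later papers are close to ours. Brailovskaya and van Handel~\cite{BvH} compare the spectrum of a sum of independent matrices with its Gaussian counterpart, up to a small shift. Arunachalam, Regev and Yao~\cite{ARY} use the concentration of the top eigenvalue to find spectrahedra, not positive ones, with large Gaussian surface area.

\subsubsection{The gap}
The proof of the Littlewood--Offord theorem in \cite[Section~5.2]{AY} throws the coordinates into $2m$ random buckets, gives each bucket one random sign, and treats the resulting string as uniform. It is not uniform, since any two of its coordinates have correlation $1/(2m)$.

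The theorem itself also fails. The gradient of $\lmax(A(x)-B)$ is $(v^TA^iv)_{i\le n}$, where $v$ is a top unit eigenvector. Regularity bounds $\sum_i\|A^iv\|^2$ from below, but the squared length of the gradient is $\sum_i(v^TA^iv)^2$. These agree for diagonal matrices and coordinate vectors. In general the second can be smaller by a factor of order $k$. This suggests the following hypothesis.

\begin{definition}\label{def:spread}
A spectrahedron is \emph{$\sigma$-spread} if $A^1,\dots,A^n,B$ are block diagonal with common blocks (possibly just one), and $\sum_i(v^TA^iv)^2\ge\sigma^2$ for every unit vector $v$ supported in a single block.
\end{definition}

Polytopes with unit normals are $1$-spread. So are positive spectrahedra with $A^i\succeq0$ and $\sum_i\lambda_{\min}(A^i)^2\ge1$, the hypothesis of Song and Zhang~\cite{SZ}. A lower bound of this kind is also part of the definition of ``good'' matrices in~\cite{ARY}.

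\subsection{Our main results}

\begin{result}[Existence]\label{res:exist}
There is a \PRG{} with seed length $O(\log(nk/\delta))$ that $\delta$-fools all spectrahedra of size $k$.
\end{result}

This proves $(\star)$ as an existence statement, with a shorter seed and none of its hypotheses. The generator is a random table of size $\mathrm{poly}(n,k,1/\delta)$. For explicit generators we prove the following.

\begin{result}[Explicit generators]\label{res:explicit}
Let $S$ be $(\tau,M)$-bounded with $\tau\le c\,\delta^{5/2}/(M^{3/2}\log^4k)$, where $c>0$ is an absolute constant. The Meka--Zuckerman generator, with seed length $(\log n)\cdot\mathrm{poly}(\log k,M,1/\delta)$, $\delta$-fools $S$ up to replacing $B$ by $B\pm\delta\id$. If $S$ is $1$-spread, it $\delta$-fools $S$ itself.
\end{result}

Up to the constant $c$, this range of $\tau$ contains the range in $(\star)$. Neither positivity nor a bound on $B$ is needed. For regular positive spectrahedra we can also dispense with both the slack and the spread hypothesis, at a cost polynomial in the size of the largest block (Corollary~\ref{cor:blocks}).

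These results fall short of the explicit form of $(\star)$. The last result explains why.

\begin{result}[Counterexample and barrier]\label{res:neg}
The Littlewood--Offord theorem and the invariance principle of \cite[Sections~5.2 and~6.2]{AY} are false. The explicit form of $(\star)$ implies that some language in $\mathsf{E}=\mathsf{DTIME}(2^{O(n)})$ has no polynomial-size Boolean formulas.
\end{result}

This does not refute the explicit form. It shows that any proof of it separates $\mathsf{E}$ from non-uniform $\mathsf{NC}^1$, which to our knowledge is open.

\subsection{Sketch of the proofs and sources of the ideas}

Result~\ref{res:exist} is a union bound. We count spectrahedra through sign patterns of polynomials, a standard method in learning theory~\cite{GJ}.

For Result~\ref{res:explicit} we keep the hybrid argument of \cite{MZ,HKM} and replace the other two steps.
\begin{enumerate}
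\item \textbf{Mollifier.} We use a function of the single number $\Tr e^{\beta X}$. One application of H\"older's inequality then bounds all the derivatives we need. The scalar soft maximum was used with Lindeberg-type arguments in \cite{Cha,CCK13}, and its matrix version is standard in optimization~\cite{Nes}.
\item \textbf{Anti-concentration.} We use one Gaussian integration by parts, in the spirit of Ball~\cite{Ball}. Bounds of this kind for Gaussian suprema are known; see \cite{CCK15} and, for non-centered processes, \cite[Lemma~C.10]{CMU}. We include a full proof.
\end{enumerate}

Result~\ref{res:neg} rests on a positive semidefinite version of the concentration phenomenon in~\cite{ARY}. Adding such an example to a monotone formula makes the formula a regular positive spectrahedron. We pass from monotone to general formulas by Berkowitz's slice functions~\cite{Ber}. The transfer of generators from monotone to general circuits appears in the work of Karakostas, Kinne and van Melkebeek~\cite{KKM}.

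\paragraph{Organization.} Section~\ref{sec:prelim} lists the standard facts we use. Section~\ref{sec:count} proves Result~\ref{res:exist}. Sections~\ref{sec:moll}--\ref{sec:inv} prove Result~\ref{res:explicit}, and Section~\ref{sec:neg} proves Result~\ref{res:neg}. The three proofs are independent of each other and use no lemma proved in~\cite{AY}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n,k\ge2$, $M\ge1$ and $\delta,\sigma\in(0,1]$. We write $\|\cdot\|$ for the spectral or Euclidean norm, and $[\mathcal{E}]$ for the indicator of an event. The vector $\bx$ is uniform in $\{-1,1\}^n$ and $\bg$ is a standard Gaussian in $\R^n$. We put
\[
f(x)=\lmax(A(x)-B),\qquad\text{so that}\qquad S=\{x:f(x)\le0\}.
\]
We let $w$ be the least even integer with $w\ge\max\{4,\ln k\}$.

\subsection{Polynomials and limited independence}

\begin{fact}[{Warren~\cite{War}; see \cite[Theorem~6.2.1]{Mat}}]\label{fact:warren}
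Any $m$ real polynomials of degree at most $d$ in $D$ variables realize at most $(50dm)^D$ sign patterns in $\{-,0,+\}^m$.
\end{fact}

A random function $[n]\to[t]$ is \emph{$w$-wise uniform} if any $w$ of its values are independent and uniform. When $t$ is a power of two, one is obtained from $O(w\log(nt))$ random bits as follows. Let $q$ be the least power of two with $q\ge\max\{n,t\}$, evaluate a random polynomial of degree less than $w$ over $\mathbb{F}_q$, and keep $\log_2t$ bits of each value. The case $t=2$ gives $w$-wise uniform strings in $\{-1,1\}^n$.

\subsection{Matrix analysis and random matrices}

\begin{fact}[{Dyson's expansion and H\"older's inequality; see~\cite{Bha}}]\label{fact:dyson}
For symmetric $X,H$,
\[
\frac{d^j}{ds^j}e^{X+sH}\Big|_{s=0}=\E_u\big[e^{u_0X}He^{u_1X}\cdots He^{u_jX}\big],
\]
where $u$ is uniform on the simplex $\{u\ge0:u_0+\dots+u_j=1\}$. For Schatten norms with $\sum_a1/p_a=1$, we have $|\Tr(Y_1\cdots Y_m)|\le\prod_a\|Y_a\|_{p_a}$.
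\end{fact}

\begin{fact}[{\cite[Lemma~3.4]{Tro12}}]\label{fact:mgf}
Independent random symmetric matrices $X_i$ with finite exponential moments satisfy $\E\Tr\exp(\sum_iX_i)\le\Tr\exp(\sum_i\ln\E e^{X_i})$.
\end{fact}

\begin{fact}[{\cite[Theorem~4.1.1]{Tro15}}]\label{fact:norm}
If $\sum_i(A^i)^2\preceq M\id$, then $\E\|A(\bg)\|$ and $\E\|A(\bx)\|$ are at most $\sqrt{2M\ln(2k)}$.
\end{fact}

\section{A generator by counting}\label{sec:count}

\begin{theorem}\label{thm:exist}
There is a map $G:\{0,1\}^r\to\{-1,1\}^n$ with $2^r=O(n^2k^3/\delta^2)$ that $\delta$-fools every spectrahedron of size $k$.
\end{theorem}

\begin{proof}
A symmetric matrix $X$ is positive semidefinite if and only if all coefficients of $\det(s\id+X)=\prod_j(s+\lambda_j(X))$ are nonnegative. One direction is clear. For the other, a monic polynomial with nonnegative coefficients has no positive root.

Apply this to $X=B-A(x)$ for each $x\in\{-1,1\}^n$. The set $S\cap\{-1,1\}^n$ is then determined by the signs of $k2^n$ fixed polynomials of degree at most $k$ in the entries of $A^1,\dots,A^n,B$. By Fact~\ref{fact:warren}, the number $K$ of such sets satisfies
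\[
\ln K\le(n+1)k^2\ln(50k^22^n)=O(n^2k^3).
\]
Choose the $2^r$ values of $G$ independently and uniformly. By Hoeffding's inequality and a union bound, $G$ fails with probability at most $2K\exp(-2\delta^22^r)$. This is less than $1$ once $2^r\ge\ln(2K)/\delta^2$.
\end{proof}

An intersection of two spectrahedra of size $k$ has size $2k$, so $(\star)$ follows as an existence statement.

\section{The trace-exponential mollifier}\label{sec:moll}

Fix a smooth $\varphi:\R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For $\Lambda>0$ and symmetric $k\times k$ matrices $X$, define
\[
\Psi(X)=\varphi\Big(\frac1w\ln\Tr e^{\beta X}\Big),\qquad\beta=\frac{2w}{\Lambda}.
\]

\begin{lemma}\label{lem:moll}
For all symmetric $X,H$ and all real $s$,
\[
[\lmax(X)\le0]\le\Psi(X)\le[\lmax(X)\le\Lambda]
\qquad\text{and}\qquad
\Big|\frac{d^4}{ds^4}\Psi(X+sH)\Big|=O\Big(\frac{w^3\|H\|^4}{\Lambda^4}\Big).
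\]
\end{lemma}

\begin{proof}
The first claim follows from $\beta\lmax(X)\le\ln\Tr e^{\beta X}\le\beta\lmax(X)+w$.

For the second, put $T(s)=\Tr e^{\beta(X+sH)}$ and $\eta=\beta\|H\|$. Every symmetric $Y$ has $\|e^{uY}\|_{1/u}=(\Tr e^Y)^u$ for $0<u\le1$. So Fact~\ref{fact:dyson}, with the spectral norm on each factor $\beta H$, gives
\[
|T^{(j)}(s)|\le\eta^j\,T(s).
\]
The $j$-th derivative of $\ln T$ is a fixed linear combination of products of ratios $T^{(a)}/T$ whose orders $a$ sum to $j$. It is therefore $O(\eta^j)$ for $1\le j\le4$. By the chain rule, each term in the fourth derivative of $\varphi(w^{-1}\ln T)$ is $w^{-m}\varphi^{(m)}$, for some $m\ge1$, times derivatives of $\ln T$ whose orders sum to $4$. The total is $O(\eta^4/w)$.
\end{proof}

\section{Anti-concentration for spread spectrahedra}\label{sec:anti}

\begin{lemma}\label{lem:anti}
If $S$ is $\sigma$-spread and $\sum_i(A^i)^2\preceq M\id$, then for every interval $J$ of length $\Lambda$,
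\[
\Pr[f(\bg)\in J]\le\frac{\Lambda}{\sigma^2}\sqrt{2M\ln(2k)}.
\]
\end{lemma}

\begin{proof}
The function $f$ is convex and Lipschitz, and so differentiable almost everywhere. At a point $x$ of differentiability, choose a top unit eigenvector $v$ of $A(x)-B$ inside one block. The affine function $x'\mapsto v^T(A(x')-B)v$ lies below $f$ and equals it at $x$. Hence $\nabla f(x)=(v^TA^iv)_i$, and
\begin{equation}\label{eq:grad}
\|\nabla f(x)\|^2\ge\sigma^2,\qquad\langle x,\nabla f(x)\rangle=v^TA(x)v\le\|A(x)\|.
\end{equation}

It suffices to treat open $J$. Let $\rho$ be continuous with $0\le\rho(u)\le[u\in J]$, and let $\psi(u)=\int_{-\infty}^u\rho$, so that $0\le\psi\le\Lambda$. Let $F$ be the convolution of $f$ with a smooth, compactly supported probability density. Then $F$ is convex, so its Laplacian $\Delta F$ is nonnegative. Gaussian integration by parts gives
\[
\E\big[\psi(F)\langle\bg,\nabla F\rangle\big]=\E\big[\rho(F)\|\nabla F\|^2+\psi(F)\Delta F\big]\ge\E\big[\rho(F)\|\nabla F\|^2\big],
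\]
with all functions evaluated at $\bg$. As the density is scaled down to a point, $F\to f$ uniformly and $\nabla F\to\nabla f$ boundedly almost everywhere. So the inequality between the two ends also holds for $f$. By \eqref{eq:grad},
\[
\sigma^2\E\rho(f(\bg))\le\Lambda\E\|A(\bg)\|.
\]
Let $\rho$ increase to the indicator of $J$, and apply Fact~\ref{fact:norm}.
\end{proof}

\section{Invariance principle and explicit generators}\label{sec:inv}

Let $\bh:[n]\to[t]$ and $\bz^1,\dots,\bz^t\in\{-1,1\}^n$ be independent, each of them $w$-wise uniform. We call the string $\by$ given by $\by_i=\bz^{\bh(i)}_i$ a \emph{$t$-bucket string}. This is the Meka--Zuckerman construction. The uniform string $\bx$ is a $t$-bucket string for every $t$, so one argument covers both.

\subsection{Invariance principle for the mollifier}

\begin{lemma}\label{lem:hybrid}
Let $S$ be $(\tau,M)$-bounded, and let $\by$ be a $t$-bucket string with $\frac{M}{w\tau^2}\le t\le\frac{2M}{w\tau^2}$. Then
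\[
\big|\E\Psi(A(\by)-B)-\E\Psi(A(\bg)-B)\big|=O\big(Mw^6\tau^2/\Lambda^4\big).
\]
\end{lemma}

\begin{proof}
Take $\bg$ independent of $\bh$ and the $\bz^j$. For $j\in[t]$, put
\[
Q_j=\sum_{i:\bh(i)=j}\bz^j_iA^i,\qquad R_j=\sum_{i:\bh(i)=j}\bg_iA^i,\qquad P_j=\sum_{a<j}R_a+\sum_{a>j}Q_a-B.
\]
The difference to be bounded telescopes into $\sum_j\E[\Psi(P_j+Q_j)-\Psi(P_j+R_j)]$. Given $\bh$, the matrix $P_j$ is independent of $Q_j$ and $R_j$, and the entries of $Q_j$ and $R_j$ have the same joint moments up to order three. So the cubic Taylor polynomials of $\Psi$ at $P_j$ cancel in expectation. By Lemma~\ref{lem:moll}, the difference is at most
\begin{equation}\label{eq:taylor}
O(w^3/\Lambda^4)\sum_{j=1}^t\big(\E\|Q_j\|^4+\E\|R_j\|^4\big).
\end{equation}

Let $Z=\sum_i\xi_iA^i$ be $Q_j$ or $R_j$, so that $\xi_i$ is $[\bh(i)=j]$ times a sign or a Gaussian. The $\xi_i$ are $w$-wise independent and $\Tr Z^w$ has degree $w$ in them. To bound $\E\Tr Z^w$ we may therefore take them to be fully independent. For $|a|\le1$,
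\[
\E e^{a\xi_i}\le1+(e^{a^2/2}-1)/t\le e^{a^2/t}.
\]
Applied to the eigenvalues of $A^i/\tau$, this gives $\ln\E e^{\xi_iA^i/\tau}\preceq(A^i)^2/(t\tau^2)$. By Fact~\ref{fact:mgf},
\[
\E\Tr e^{\pm Z/\tau}\le k\,e^{M/(t\tau^2)}\le e^{2w}.
\]
Since $u^w\le w!\cosh u$, we obtain $\E\Tr Z^w\le(e^2w\tau)^w$. Returning to the original $\xi_i$, we conclude that $\E\|Z\|^4\le(\E\Tr Z^w)^{4/w}=O(w^4\tau^4)$. Thus \eqref{eq:taylor} is $O(tw^7\tau^4/\Lambda^4)=O(Mw^6\tau^2/\Lambda^4)$.
\end{proof}

\subsection{Invariance principle for spread spectrahedra}

\begin{theorem}\label{thm:inv}
Let $S$ be $(\tau,M)$-bounded and $\sigma$-spread. Let $\by$ be uniform, or be as in Lemma~\ref{lem:hybrid}. Then
\[
\big|\Pr[\by\in S]-\Pr[\bg\in S]\big|=O(\eps),\qquad\text{where }\eps=\big(w^4M^{3/2}\tau/\sigma^4\big)^{2/5}.
\]
\end{theorem}

\begin{proof}
We may assume $\eps<1$. Then $M/(w\tau^2)\ge1$, so an admissible $t$ exists and Lemma~\ref{lem:hybrid} covers the uniform string. Apply that lemma to $B$ and to $B-\Lambda\id$, and use the first claim of Lemma~\ref{lem:moll}. With $\eta=O(Mw^6\tau^2/\Lambda^4)$, we get
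\[
\Pr[f(\bg)\le-\Lambda]-\eta\le\Pr[f(\by)\le0]\le\Pr[f(\bg)\le\Lambda]+\eta.
\]
By Lemma~\ref{lem:anti}, both Gaussian probabilities are within $O(\Lambda\sqrt{Mw}/\sigma^2)$ of $\Pr[\bg\in S]$. The choice $\Lambda=\eps\sigma^2/\sqrt{Mw}$ makes both errors $O(\eps)$.
\end{proof}

\subsection{Application: Explicit pseudorandom generators}

\begin{theorem}\label{thm:prg}
There is an absolute constant $c>0$ with the following property. For each $\tau_0$ below, there is a generator with seed length $r=O(M\tau_0^{-2}\log n)$ and running time $\mathrm{poly}(n,r)$ whose output $\by$ satisfies the stated conclusion for all $(\tau,M)$-bounded $S$ of size $k$ with $\tau\le\tau_0$.
\begin{enumerate}
\item[(a)] For $\tau_0=c\,\delta^{5/2}/(M^{1/2}\log^3k)$:
\[
\Pr[A(\bx)\preceq B-\delta\id]-\delta\le\Pr[\by\in S]\le\Pr[A(\bx)\preceq B+\delta\id]+\delta.
\]
\item[(b)] For $\tau_0=c\,\delta^{5/2}\sigma^4/(M^{3/2}\log^4k)$: if $S$ is $\sigma$-spread, then $|\Pr[\by\in S]-\Pr[\bx\in S]|\le\delta$.
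\end{enumerate}
\end{theorem}

\begin{proof}
The spectrahedron is $(\tau_0,M)$-bounded, and $M/(w\tau_0^2)\ge1$ for small $c$. Choose a power of two $t$ between $M/(w\tau_0^2)$ and twice that number. Output a $t$-bucket string, sampled as in Section~\ref{sec:prelim}. This takes $O(w\log(nt)+tw\log n)=O(M\tau_0^{-2}\log n)$ bits.

For (a), take $\Lambda=\delta$ and apply Lemma~\ref{lem:hybrid} to both $\by$ and $\bx$. For small $c$, the expectations of $\Psi(A(\cdot)-B)$ under $\by$ and $\bx$ differ by at most $\delta$. The same holds with $B-\delta\id$ in place of $B$. The first claim of Lemma~\ref{lem:moll} now gives the two inequalities.

For (b), apply Theorem~\ref{thm:inv} to both $\by$ and $\bx$.
\end{proof}

\begin{corollary}\label{cor:blocks}
Consider intersections, of total size $k$, of $(\tau,M)$-regular positive spectrahedra of size at most $b$ each. If $\tau\le c\,\delta^{5/2}/(b^2M^{7/2}\log^4k)$, an explicit generator with seed length $O(b^4M^8\delta^{-5}\log^8k\log n)$ $\delta$-fools all of them.
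\end{corollary}

\begin{proof}
Restrict to one block. Definition~\ref{def:spread} is unaffected by a change of sign, so assume $A^i\succeq0$. Then $(A^i)^2\preceq\|A^i\|A^i$ and $\sum_i\|A^i\|^2\le\Tr\sum_i(A^i)^2\le bM$. For a unit vector $v$, Cauchy--Schwarz gives
\[
1\le\sum_iv^T(A^i)^2v\le\sum_i\|A^i\|\,v^TA^iv\le\sqrt{bM}\Big(\sum_i(v^TA^iv)^2\Big)^{1/2}.
\]
So Theorem~\ref{thm:prg}(b) applies with $\sigma=(bM)^{-1/2}$.
\end{proof}

\section{Limits of the original regularity condition}\label{sec:neg}

\subsection{A regular family with an almost constant top eigenvalue}

\begin{lemma}\label{lem:gadget}
For every $d\ge2$ there are $N\le(2d)^4$ positive semidefinite $d\times d$ matrices $C^j$, with $\sum_j(C^j)^2=\id$ and $\|C^j\|\le d^{-1/2}$, such that the following holds. For uniform $y\in\{-1,1\}^N$, the variable $Z(y)=\lmax(\sum_jy_jC^j)$ has variance at most $6/d$, and its mean $\mu$ satisfies $|\mu|\le\sqrt{2\ln(2d)}$.
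\end{lemma}

\begin{proof}
List the values $u_1,\dots,u_N\in\{-1,1\}^d$ of the $4$-wise uniform string of Section~\ref{sec:prelim}, one for each seed, so that $d^4\le N\le(2d)^4$. Put $C^j=u_ju_j^T/\sqrt{dN}$. Then $\|C^j\|=\sqrt{d/N}$ and $\sum_j(C^j)^2=\frac1N\sum_ju_ju_j^T=\id$. For every unit vector $v$,
\[
\sum_j(v^TC^jv)^2=\frac1d\cdot\frac1N\sum_j\langle u_j,v\rangle^4\le\frac3d.
\]
Let $y^{(j)}$ be $y$ with coordinate $j$ flipped. If $v$ is a top unit eigenvector at $y$, then $Z(y)-Z(y^{(j)})\le2v^TC^jv$ for every $j$. The Poincar\'e inequality on the cube gives
\[
\mathrm{Var}\,Z\le\frac14\sum_j\E\big(Z(y)-Z(y^{(j)})\big)^2=\frac12\sum_j\E\big(Z(y)-Z(y^{(j)})\big)_+^2\le\frac6d.
\]
The bound on $\mu$ is Fact~\ref{fact:norm}.
\end{proof}

\subsection{Counterexamples to anti-concentration and invariance}

For $(\tau,M)$-regular positive spectrahedra with $\tau\le1/(100\sqrt{\log k})$, Section~5.2 of \cite{AY} claims that $\Pr[f(\bx)\in(-\Lambda,\Lambda]]=O(\Lambda)$ whenever $\Lambda\ge20\tau\log k$. Take the matrices $C^j$, with $k=d$, $B=\mu\id$, $\tau=d^{-1/2}$ and $\Lambda=20\tau\log d$. As $d\to\infty$ we have $\Lambda\to0$, while the probability tends to $1$ by Chebyshev's inequality. So the claim is false.

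Section~6.2 of \cite{AY} claims that, for $\|B\|\le\gamma$,
\[
|\Pr[\bx\in S]-\Pr[\bg\in S]|=O\big((M+\gamma^2)^{1/5}(M\tau)^{3/10}\log^{7/5}k\big).
\]
The right side tends to $0$ in the next example, so this claim is false as well.\footnote{The claim is stated for $S_1\cap S_2$, and one may take $S_2=S_1$. If $S_2$ is required to have negative semidefinite matrices, negate those of $S_1$ and take $B_2=(\log d)\id$. By Fact~\ref{fact:norm}, this $S_2$ has probability $1-o(1)$ under both distributions.}

\begin{theorem}\label{thm:counter}
There are $(d^{-1/4},2)$-regular positive spectrahedra $S$ of size $d$, with $\|B\|=O(\sqrt{\log d})$, for which $|\Pr[\bx\in S]-\Pr[\bg\in S]|\ge1/4-o(1)$ as $d\to\infty$.
\end{theorem}

\begin{proof}
Let $\eps=d^{-1/4}$ and $\eta=d^{-3/8}$. To the matrices $C^j$ add one more, $\eps\id$, with variable $y_0$. The family is $(\eps,2)$-regular, and its top eigenvalue is $Z(y)+\eps y_0$. Let $J=(\mu+\eps-\eta,\ \mu+\eps+\eta]$.

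For uniform signs, the top eigenvalue lies in $J$ with probability at least $\frac12(1-6/(d\eta^2))=\frac12-o(1)$. For Gaussian inputs, conditioning on all variables except $y_0$ shows that this probability is at most $\eta/\eps=o(1)$. The two distribution functions therefore differ by at least $1/4-o(1)$ at some endpoint $a$ of $J$. Take $B=a\id$.
\end{proof}

\subsection{The explicit form implies formula lower bounds}

The explicit form of $(\star)$, with $\delta=1/10$, $M=2$ and $\gamma=\log k$, implies the hypothesis of the next theorem. Formulas have binary AND and OR gates and negations, and monotone formulas have no negations. We use Valiant's theorem~\cite{Val} that majority, and hence every unweighted threshold function, has monotone formulas of polynomial size.

\begin{theorem}\label{thm:barrier}
Suppose that, for some constant $c$, a uniform $\mathrm{poly}(n,k)$-time generator with seed length $\lceil(\log nk)^c\rceil$ $\frac1{10}$-fools all $((\log k)^{-c},2)$-regular positive spectrahedra of size $k$ with $\|B\|\le\log k$, for all large $k$. Then some language in $\mathsf{E}$ has no polynomial-size formulas.
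\end{theorem}

\begin{proof}
\textbf{Step 1: the generator fools monotone formulas.} Let $s$ be large, and read $-1$ as true. Let $F$ be a monotone formula on $x_1,\dots,x_s$ with at most $s$ leaves. Turn AND into series composition and OR into parallel composition. This gives a multigraph with terminals $p,q$, at most $s$ edges and, after padding, $s+1$ vertices. Each edge $e$ carries a variable $x_{i(e)}$, and $F(x)$ is true exactly when the true edges connect $p$ to $q$.

For a pair $e=\{a,b\}$ of vertices, let $L_e$ be the matrix of the quadratic form $(v_a-v_b)^2$. Put
\[
Y(x)=L_{\{p,q\}}-s\sum_e\frac{1-x_{i(e)}}2L_e.
\]
If $F(x)$ is true, Cauchy--Schwarz along a true path gives $Y(x)\preceq0$. If it is false, let $v$ be the indicator vector of the vertices reachable from $p$ by true edges. Then $v^TY(x)v=1$ and $\|v\|^2\le s$, so $\lmax(Y(x))\ge1/s$. The coefficients of the $x_i$ in $Y$ are positive semidefinite, and their norms sum to at most $s^2$. The constant term has norm at most $s^2+2$.

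Apply Lemma~\ref{lem:gadget} with $d=s^9$, set $\eta=s^{-4}/2$, and define
\[
X(x,y)=\Big(\sum_jy_jC^j\Big)\otimes\id+s^{-3}\,\id\otimes Y(x)-(\mu+\eta)\id.
\]
The set $\{X\preceq0\}$ is a $(1/s,2)$-regular positive spectrahedron. It has size $k=d(s+1)$, it has $n=s+N$ variables, and its constant term has norm $O(\sqrt{\log s})$. So the generator fools it. Moreover,
\[
\lmax(X(x,y))=Z(y)-\mu-\eta+s^{-3}\lmax(Y(x)).
\]
Call $y$ \emph{good} if $Z(y)-\mu\in(-\eta,\eta]$. For good $y$, we have $X(x,y)\preceq0$ if and only if $F(x)$ is true.

By Chebyshev's inequality, a uniform $y$ fails to be good with probability at most $24/s$. The generator also fools the two sets $\{Z(y)\le\mu\pm\eta\}$, which are given by the matrices $C^j\otimes\id$ with zero coefficients for $x$. So a generated $y$ fails to be good with probability at most $24/s+2/10$. It follows that the first $s$ output bits fool $F$ with error at most $3/10+48/s<1/3$. The parameters $n,k$ are polynomial in $s$ and do not depend on $F$.

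\medskip
\textbf{Step 2: the blocks of the output form a hard language.} For large even $\ell$, use Step~1 with $s=2^{\lceil\log_2\ell\rceil^2}$. The seed length is polylogarithmic in $\ell$, and so at most $\ell/2$. Cut the first $m\ell\le s$ output bits into $m=\ell^2+1$ blocks of length $\ell$. Let $\mathcal{T}_\ell$ be the set of all strings that occur as a block of some output. Then $|\mathcal{T}_\ell|\le m2^{\ell/2}$, and enumerating the seeds shows that $\mathcal{T}=\bigcup_\ell\mathcal{T}_\ell$ is in $\mathsf{E}$.

Suppose that $\mathcal{T}$ has polynomial-size formulas, and let $|z|$ count the true coordinates of $z$. In the formula for $\mathcal{T}_\ell$, push the negations to the leaves. Then replace each $\neg z_i$ by a monotone formula saying that at least $\ell/2$ of the other coordinates are true. The resulting monotone formula $T^+$ agrees with $\mathcal{T}_\ell$ whenever $|z|=\ell/2$. Hence the monotone formulas
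\[
f_1(z)=[|z|\ge\ell/2],\qquad f_0(z)=[|z|>\ell/2]\vee\big(f_1(z)\wedge T^+(z)\big)
\]
agree on $\mathcal{T}_\ell$. For uniform $z$, put $\alpha=\Pr[|z|=\ell/2]=\Theta(\ell^{-1/2})$. Then
\[
\E f_1=\frac12+\frac\alpha2,\qquad\E f_0\le\frac12-\frac\alpha2+m2^{-\ell/2}\le\frac12-\frac\alpha4.
\]
For $a\in\{0,1\}$, let $F_a$ be the majority of the values of $f_a$ on the $m$ blocks. Both $F_0$ and $F_1$ have monotone formulas with $\mathrm{poly}(\ell)\le s$ leaves, and they agree on every output of the generator. By Step~1, their expectations on uniform inputs differ by at most $2/3$. But $m\alpha^2\to\infty$, so Chebyshev's inequality gives $\E F_1\to1$ and $\E F_0\to0$. This is a contradiction.
\end{proof}

\end{document}
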